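\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}
\setlist[itemize,1]{label={--},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\bB}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\GL}{\mathrm{GL}}
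\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\wtl}{\widetilde}

\title{The obstruction to lifting trianguline Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\colon H'\to H$ be a morphism of connected reductive $\overline\Q_p$-groups with finite kernel. We determine when a lift along $S$ of a trianguline Galois representation is trianguline, or potentially trianguline. For an isogeny it is always trianguline, with no condition on weights or parameters. In general the only obstruction is that a certain diagonalizable subgroup of $S(H')$ may fail to lie in a torus. We realize this obstruction by Galois representations, and for $H=\GL_N$ we list all the $p$-adic fields $K$ and all the $S$ for which it always vanishes. For instance, triangulinity of $\Sym^2V$ forces a two-dimensional representation $V$ of $G_K$ to be potentially trianguline if and only if $[K:\Q_p]\le2$. We deduce a global lifting theorem, and show that its list of cases cannot be enlarged when $p$ avoids a few primes.
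\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime and put $k=\overline\Q_p$. Let $S\colon H'\to H$ be a morphism of connected reductive $k$-groups with central kernel, and write $G=S(H')$. Composition with $S$ is the Galois side of Langlands functoriality, and it preserves the conditions of $p$-adic Hodge theory. To recognize the image of a transfer one needs a converse. For isogenies and semistable representations this is due to Wintenberger \cite{Win} and Conrad \cite{Conrad}: on inertia, the obstruction is that of lifting the Hodge--Tate cocharacter.

For $p$-adic automorphic forms of finite slope, the relevant local condition is Colmez's triangulinity. It was defined for general reductive groups by de Daruvar \cite{dD}, as a reduction to a Borel subgroup, and the resulting deformation spaces are studied by Conti, Moakher and Quast \cite{CMQ}. A first converse theorem in this setting concerns tensor products.

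\begin{ithm}[{Berger--Di Matteo \cite[Theorem B]{BDM}}]\label{A}
Let $X,Y$ be non-zero $\bB$-pairs over a $p$-adic field $K$. Suppose that $X\otimes Y$ has a triangulation whose rank one subquotients are restrictions of $\bB$-pairs over $\Q_p$. Then $X$ and $Y$ are potentially triangulable.
\end{ithm}

Conti \cite{Conti} considers an arbitrary $S$ with finite kernel. His main theorem \cite[Theorem B]{Conti} asserts that a global representation which lifts locally has a lift that is trianguline above $p$, under three hypotheses at the $p$-adic places. The weights should be \emph{quasi-regular}, the triangulation should be \emph{strict}, and its parameter should lift to $H'$. We remove all three for isogenies. For other $S$ they turn out to be neither necessary nor sufficient, and we find the exact condition.

Let $e(G)$ be the exponent of the fundamental group of $G^\der$, and let $n(G)$ be the least common multiple of the coroot integers of its simple factors. For a simple group, $n(G)$ is as follows:
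\[
\begin{array}{c|c|c|c|c}
A_r,\ C_r& B_r\ (r\ge3),\ D_r\ (r\ge4),\ G_2&F_4,\ E_6&E_7&E_8\\ \hline
1&2&6&12&60
\end{array}
\]
Thus $e(G)=n(G)=1$ if and only if $G^\der$ is a product of groups $\SL_a$ and $\Sp_{2b}$. Let $K$ be a $p$-adic field, $d$ its degree over $\Q_p$, and $w$ the order of its group $\mu(K)$ of roots of unity. We call the pair $(K,G)$ \emph{good} in the following cases:
\begin{itemize}
\item $d=1$;
\item $d=2$ and $e(G)$ divides $w$;
\item $d=3$, $e(G)=1$ and $n(G)$ divides $w$;
\item $d\ge4$ and $e(G)=n(G)=1$.
\end{itemize}
Our global result is the following.

\begin{ithm}\label{B}
Assume that $Z=\ker S$ is finite. Let $F$ be a number field and $\rho\colon G_F\to G(k)$ a continuous, almost everywhere unramified representation. Suppose that $\rho$, viewed in $H(k)$, is trianguline at the $p$-adic places. Then every lift of $\rho$ to $H'(k)$ is almost everywhere unramified, and the following hold.
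\begin{enumerate}
\item If $S$ is surjective, or if $e(G)=n(G)=1$, then the $G$-valued representation $\rho$ and all of its lifts are trianguline at the $p$-adic places. Outside the special case of the Grunwald--Wang theorem, a lift exists if and only if $\rho$ lifts locally at the places not dividing $p$ and, for each $v\mid p$, the restriction to $\mu(F_v)$ of a $G$-parameter of $\rho$ at $v$ lifts to the maximal torus of $H'$.
\item For arbitrary $S$, every lift is potentially trianguline at each $v\mid p$ such that $(F_v,G)$ is good.
\end{enumerate}
Conversely:
\begin{enumerate}[start=3]
\item Suppose that $H=\GL_N$ and that $(K,G)$ is not good. Suppose also that $p\ge5$ and that $p$ does not divide the order of the centre of the universal cover of $G^\der$. Then there exist $F$ and $\rho$ as above, and a place $v$ with $F_v\cong K$, such that $\rho$ has lifts but none of them is potentially trianguline at $v$.
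\end{enumerate}
\end{ithm}

We now describe the contents of the paper, and the local results behind Theorem \ref{B}. Section \ref{sgroups} is group theory. It concerns commutative subgroups that are not \emph{toral}, that is, not contained in a torus. Their study goes back to Borel and Steinberg \cite{Ste}, and we use the classification of commuting pairs and triples by Borel, Friedman and Morgan \cite{BFM}.

In Section \ref{spairs} we consider the Tannakian category of $\bB_e$-representations of Fargues and Fontaine \cite[\S10.1]{FF}. That triangulability can be read in this category is an observation of Berger and Di Matteo. We compute the largest diagonalizable quotient $D_K$ of its Tannakian group, and this is where $w$ appears. In Section \ref{slift} we deduce a criterion for a single representation.

\begin{ithm}[Theorems \ref{isog} and \ref{crit}]\label{C}
To a representation $\rho\colon G_K\to H'(k)$ such that $S\circ\rho$ is trianguline, one can attach a homomorphism $\phi\colon D_K\to G$. The Sen weights modulo $\Z$ define $d$ subgroups of its image, one for each embedding $K\to k$. The representation $\rho$ is trianguline if and only if $\phi$ is toral. It is potentially trianguline if and only if these $d$ subgroups lie in a common torus of $G$.
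\end{ithm}

In Section \ref{sreal} we construct Galois representations for which $\phi$ is prescribed up to a harmless twist. This gives an answer for every $S$ (Theorem \ref{general}), which for linear representations takes the following form. There is no restriction on $p$.

\begin{ithm}\label{D}
Let $H=\GL_N$, and let $\rho$ range over the continuous representations $G_K\to H'(k)$.
\begin{enumerate}
\item The implication ``$S\circ\rho$ trianguline $\Rightarrow$ $\rho$ trianguline'' holds if and only if either $e(G)=n(G)=1$, or $K=\Q_p$, $e(G)=1$ and $p\nmid n(G)$.
\item The implication ``$S\circ\rho$ trianguline $\Rightarrow$ $\rho$ potentially trianguline'' holds if and only if $(K,G)$ is good.
\item The implication ``$S\circ\rho$ potentially trianguline $\Rightarrow$ $\rho$ potentially trianguline'' holds if and only if $e(G)=n(G)=1$.
\end{enumerate}
\end{ithm}

In particular we find the exact range in which the condition on subquotients can be dropped from Theorem \ref{A} (Corollary \ref{schur}). Section \ref{sglobal} contains the proof of Theorem \ref{B}. Part (iii) uses Ramakrishna's method, in a form recalled in the appendix. This is the source of the restriction on $p$, and it does not allow us to prescribe $F$.

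Our results contradict Theorems B, D and E of \cite{Conti}, as they are stated in the arXiv version. Explicit counterexamples are given in Examples \ref{exlocal} and \ref{exglobal}. The first assertion of Theorem D there becomes true, for every reductive group, if quasi-regularity is imposed modulo $\Z$ (Corollary \ref{qreg}). This corrected statement contains Theorem \ref{A}.

\subsection*{Notation and terminology}
Algebraic groups are over $k$, reductive groups are connected, and a Levi subgroup is a Levi factor of a parabolic subgroup. Galois representations are continuous, hence defined over a finite extension $E\subset k$ of $\Q_p$, which we enlarge freely. A \emph{lift} of $\rho$ along $S$ is a representation $\rho'$ with $S\circ\rho'=\rho$.

We write $\Sigma_K$ for the set of $\Q_p$-embeddings $K\to k$. The weights of a continuous character $\delta\colon K^\times\to k^\times$ are defined by $\delta(\exp x)=\exp\sum_{\sigma\in\Sigma_K}\wt_\sigma(\delta)\sigma(x)$ for small $x$. The characters $x^{\mathbf a}=\prod_\sigma\sigma(x)^{a_\sigma}$, with $\mathbf a\in\Z^{\Sigma_K}$, are called \emph{algebraic}. Finite order characters of $K^\times$ and of $G_K$ are identified by class field theory.

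\section{Subgroups contained in a torus}\label{sgroups}

Let $G$ be a reductive group. A subgroup of $G$ is \emph{toral} if it lies in a torus, and \emph{triangular} if it lies in a Borel subgroup. We use the same words for a homomorphism with such an image. A diagonalizable subgroup is triangular if and only if it is toral.

A \emph{twist} of a homomorphism $f\colon\Pi\to G$ is a product $fg$, where $g$ is a homomorphism from $\Pi$ to a torus centralizing $f(\Pi)$. In that case $f$ is also a twist of $fg$.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item If $\Gamma\subset G$ is triangular and a torus $R$ centralizes $\Gamma$, then $\Gamma R$ is triangular. Hence, for a morphism $G\to H$ and a subgroup $\Pi'\subset\Pi$, twisting $f$ does not affect whether $f(\Pi')$ has triangular image in $H$.
\item A diagonalizable subgroup whose character group embeds in $k/\Z$ is toral.
\item A closed subgroup $U\rtimes A$, with $U$ unipotent and $A$ diagonalizable, is triangular if and only if $A$ is toral.
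\end{enumerate}
\end{lemma}

\begin{proof}
The Borel subgroups containing $\Gamma$ form a non-empty projective variety on which $R$ acts. There is a fixed point, which proves (i). A group as in (ii) is the product of a torus and a finite cyclic group. Every semisimple element lies in a torus, so (ii) follows from (i).

In (iii) the condition is clearly necessary. Suppose that $A$ is toral. By the Borel--Tits theorem \cite[\S30.3]{Hum}, some parabolic subgroup $P$ contains $N_G(U)$ and has $U\subset R_u(P)$. The group $A$ lies in a Levi factor $M$ of $P$. By (i), $A\cdot Z(M)^\circ$ lies in a maximal torus $T$, and $T\subset Z_G(Z(M)^\circ)=M$. So $UA$ lies in the connected solvable group $R_u(P)T$.
\end{proof}

\subsection{Commuting pairs and triples}
A \emph{finite $r$-tuple} in $G$ is a tuple $(g_1,\dots,g_r)$ of commuting elements of finite order, viewed as a homomorphism $\Z^r\to G$. Write $g_i=z_ih_i$ with $z_i\in Z(G)^\circ$ and $h_i\in G^\der$. Then $z_i$ has finite order, and it can be taken of $p$-power order if $g_i$ has $p$-power order. So every finite tuple has a twist in $G^\der$.

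Suppose that $G$ is semisimple. Fix an isomorphism $k\cong\mathbb C$ and a maximal compact subgroup $G_c$. A finite tuple is conjugate into $G_c$. It is toral exactly when its centralizer has maximal rank, and this can be tested in either $G$ or $G_c$. We use the following results, writing $\pi_1(G)$ additively.

\begin{itemize}
\item (\cite[\S1.2 and Theorem 1.3.1]{BFM}) For a commuting pair in $G_c$, let $\inv\in\pi_1(G)$ be the commutator of lifts to the universal cover. The pair is toral if and only if $\inv=0$. The pairs with any given invariant form a non-empty connected space.
\item (\cite[Theorems 1.4.1 and 1.8.1]{BFM}) Let $G$ be simply connected, with $s$ simple factors. For a commuting triple in $G_c$, let $\inv\in(\R/\Z)^s$ be the collection of Chern--Simons invariants of the associated flat bundles on the three-torus. The triple is toral if and only if $\inv=0$. The non-empty fibres of $\inv$ are the connected components of the space of commuting triples. For $s=1$, the values of $\inv$ are the elements whose order divides a coroot integer.
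\end{itemize}

Precomposition with an endomorphism $\gamma$ of $\Z^r$ multiplies $\inv$ by $\det\gamma$. For pairs this is bilinearity of the commutator. For triples it holds because the invariant is the integral of a $3$-form whose formation commutes with pullback. Also, every value of $\inv$ is attained by a finite tuple. Indeed, a commuting tuple can be deformed to a finite one inside the compact abelian Lie group that it generates.

\begin{prop}\label{tuples}
Let $G$ be reductive and $K$ a $p$-adic field.
\begin{enumerate}
\item The pair $(K,G)$ is good if and only if $(g_1^w,g_2,\dots,g_d)$ is toral for every finite $d$-tuple $(g_1,\dots,g_d)$ in $G$.
\item All homomorphisms $\Zh^{d+1}\times\Z_p^d\to G$ with open kernel are toral if and only if either $e(G)=n(G)=1$, or $d=e(G)=1$ and $p\nmid n(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{basic}(i) we may assume that $G$ is semisimple. If $e(G)=n(G)=1$, every finite tuple is toral, because a finite abelian subgroup of $\SL_a$ (resp.\ $\Sp_{2b}$) has a basis (resp.\ a symplectic basis) of eigenvectors. Conversely, if all finite pairs are toral then $e(G)=1$, and if all finite triples are toral then also $n(G)=1$.

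(i) The case $d=1$ is clear. For $d=2$, use $\inv(g_1^w,g_2)=w\cdot\inv(g_1,g_2)$. For $d=3$, the choice $g_1=1$ forces $e(G)=1$, and then $\inv(g_1^w,g_2,g_3)=w\cdot\inv(g_1,g_2,g_3)$. For $d\ge4$, the choice $g_1=1$ forces $e(G)=n(G)=1$.

(ii) If $d\ge2$, all finite triples occur. If $d=1$, we are considering the finite triples $(x,y,z)$ with $z$ of $p$-power order, and $e(G)=1$ is necessary. Then $\inv(x,y,z)$ is killed by $n(G)$ and by the order of $z$, so it vanishes if $p\nmid n(G)$. If $p\mid n(G)$, take a finite triple with invariant of order $p$. Raising its last entry to a suitable power prime to $p$ makes that entry of $p$-power order and keeps the invariant non-zero.
\end{proof}

The next lemma will be used for Theorem \ref{D}(iii).

\begin{lemma}\label{symmetric}
Suppose that $e(G)n(G)>1$. There are a subgroup $A\cong(\Z/m)^r$ of $G^\der$, not toral in $G$, with $r\in\{2,3\}$, and an element $h\in G^\der$ of finite order that normalizes $A$ and acts irreducibly on $A/\ell A$ for every prime $\ell\mid m$.
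\end{lemma}

\begin{proof}
Let $r=2$ if $e(G)>1$, and $r=3$ otherwise. Choose a non-toral finite $r$-tuple $\mathbf x$, and a Levi subgroup $M$ minimal among those containing it. Twisting by $Z(M)^\circ$, we move $\mathbf x$ into $G_1=M^\der$, which is simply connected if $r=3$. The centralizer of $\mathbf x$ in $G_1$ has reductive neutral component and, by minimality, contains no non-trivial torus. So it is finite.

Conjugate $\mathbf x$ into $G_{1,c}$. The $\Z^r$-module $\mathrm{Lie}\,G_1$ is a sum of non-trivial characters, so $H^1(\Z^r,\mathrm{Lie}\,G_1)=0$. By Weil's rigidity theorem \cite{Weil}, the conjugacy class of $\mathbf x$ is open in $\Hom(\Z^r,G_{1,c})$. It is also compact. It therefore equals the connected space of tuples with invariant $\inv(\mathbf x)$.

It follows that $\mathbf x\circ\gamma$ is conjugate to $\mathbf x$ for every $\gamma\in\SL_r(\Z)$. In particular $\ker\mathbf x$ is stable under $\SL_r(\Z)$, so it equals $m\Z^r$ for some $m>1$. Let $A$ be the image of $\mathbf x$. A generator of the norm one subgroup of $\F_{\ell^r}^\times$ gives an irreducible element of $\SL_r(\F_\ell)$. Choose $\gamma$ reducing to such an element for each $\ell\mid m$, and $h\in G_1$ inducing $\gamma$ on $A$. The normalizer of $A$ in $G_1$ is finite, so $h$ has finite order.
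\end{proof}

\section{The category of \texorpdfstring{$\bB$}{B}-pairs up to modification}\label{spairs}

Write $\bB_{?,E}=\bB_?\otimes_{\Q_p}E$ for Fontaine's rings with coefficients. A \emph{$\bB$-pair} $W$ over $K$ consists of a finite free $\bB_{e,E}$-module $W_e$ with a continuous semilinear action of $G_K$, and a stable $\bB^+_{\dR,E}$-lattice in $W_\dR=\bB_{\dR,E}\otimes W_e$ \cite{Ber}. A \emph{modification} is a change of this lattice. We pass to the limit over $E$, so that all categories are $k$-linear. We use the following facts.
\begin{itemize}
\item The ring $\bB_{e,E}$ is a principal ideal domain with invariants $E$, and it has no non-zero proper $G_K$-stable ideal (\cite[Proposition 1.1]{BDM}, \cite[\S10.1]{FF}).
\item Every $\bB$-pair has a slope filtration, which is functorial and compatible with tensor products. The pairs that are pure of slope $0$ form a tensor category equivalent to that of representations of $G_K$ \cite{Ked,Ber}.
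\item The pairs of rank one are the $W(\delta)$, for $\delta\colon K^\times\to k^\times$ continuous, and the modifications of $W(\delta)$ are the $W(\delta x^{\mathbf a})$ \cite[Theorem 1.45, Lemma 2.12]{Nak}. Unramified characters give all rational slopes. We normalize Sen weights so that those of $W(\delta)$ are the $\wt_\sigma(\delta)$.
\end{itemize}

Let $\cC_K$ be the category of the modules $W_e$, with all equivariant linear maps. The torsion submodule of a cokernel has a stable non-zero annihilator, so it vanishes. Hence the stable submodules of $W_e$ correspond to the saturated sub-pairs of $W$, and $\cC_K$ is a Tannakian category over $k$. Since $k$ is algebraically closed, $\cC_K$ is neutral by a theorem of Deligne (see \cite[Theorem A]{Cou}). We fix an equivalence $\cC_K\cong\Rep(\Pi_K)$, where $\Pi_K$ is an affine group scheme.

\subsection{Triangulations}
For an algebraic group $G$, a \emph{$G$-pair} $W$ is an exact tensor functor from $\Rep(G)$ to $\bB$-pairs. The functor $V\mapsto W(V)_e$ defines a homomorphism
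\[ f_W\colon\Pi_K\to G, \]
up to conjugation and compatibly with change of group. A representation $\rho\colon G_K\to G(k)$ defines a $G$-pair, and we write $f_\rho$ for its homomorphism. A $G$-pair arises from a representation if and only if all the $W(V)$ are pure of slope $0$, since $\Rep(G)$ has only one fibre functor over $k$ up to isomorphism.

Let $G$ be reductive, with Borel subgroup $B$ and maximal torus $T\subset B$. As in \cite{dD,Conti}, a \emph{triangulation} of $W$ is a reduction of $W$ to $B$. The projection $B\to T$ then yields a $T$-pair, that is, a continuous homomorphism $\delta\colon K^\times\to T(k)$, called the \emph{parameter} (or $G$-parameter). A triangulation is \emph{strict} if no other has the same parameter. A representation is \emph{trianguline} if its $G$-pair has a triangulation.

\begin{lemma}\label{borel}
The triangulations of $W$ correspond bijectively to the Borel subgroups of $G$ containing $f_W(\Pi_K)$.
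\end{lemma}

\begin{proof}
For large $E$, the pair $W$ is given by equivariant $G$-torsors $P_e$ over $\bB_{e,E}$ and $P^+$ over $\bB^+_{\dR,E}$, glued over $\bB_{\dR,E}$. A triangulation is a compatible pair of equivariant sections of $P_e/B$ and $P^+/B$. Continuity is automatic, because every representation of $B$ is a subquotient of a representation of $G$. Now $G/B$ is proper and $\bB^+_{\dR,E}$ is a product of discrete valuation rings. So an equivariant section of $P_e/B$ extends to a unique triangulation.

We describe such sections by Pl\"ucker coordinates, as in \cite{dD,CMQ}. Embed $G/B$ equivariantly in the space of lines of a representation $V$, with homogeneous ideal $\bigoplus_jI_j$, where $I_j\subset\Sym^jV^\vee$. An equivariant section is a rank one subobject $N\subset W(V)_e$ such that all the pairings $W(I_j)_e\otimes N^{\otimes j}\to\mathbf 1$ vanish. In $\Rep(\Pi_K)$ this is a $\Pi_K$-stable line of $V$ lying on $G/B$.
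\end{proof}

\subsection{Extending the base field}
The representations of $G_K$ with finite image form a full subcategory of $\cC_K$ closed under subobjects. Indeed, they become trivial in some $\cC_L$, and subobjects of trivial objects are trivial. We obtain a surjection $\Pi_K\to G_K$, whose kernel we denote by $\Pi_\infty$.

For $L/K$ finite, induction identifies $\cC_L$ with the category of modules in $\cC_K$ over the algebra of functions on $G_K/G_L$. Hence $\Pi_L$ is the preimage of $G_L$ in $\Pi_K$, compatibly with restriction of objects. If $L/K$ is Galois, the conjugation action on characters of $\Pi_L$ is the action of $\Gal(L/K)$ on rank one objects, given by $\delta\mapsto\delta\circ g^{-1}$.

For $f\colon\Pi_K\to G$, the group $f(\Pi_K)/f(\Pi_\infty)$ is an algebraic quotient of $G_K$. It is therefore $\Gal(L/K)$ for a finite extension $L$, and $f(\Pi_L)=f(\Pi_\infty)$. By Lemma \ref{borel},
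\begin{equation}\label{pot}
W\text{ is potentially triangulable}\iff f_W(\Pi_\infty)\text{ is triangular.}
\end{equation}

\subsection{Characters}
The character group of $\Pi_K$ is
\[ X_K=\Hom_{\mathrm{cont}}(K^\times,k^\times)/\{\text{algebraic characters}\}. \]
We write $[\delta]$ for the class of $\delta$; its weights are defined modulo $\Z$. The characters trivial on $\Pi_\infty$ are the classes of finite order characters of $K^\times$. These are exactly the torsion classes with integral weights: if $\delta$ has weights $\mathbf a\in\Z^{\Sigma_K}$ and $\delta^m$ is algebraic, then $(\delta x^{-\mathbf a})^m=1$.

Let $D_K$ be the diagonalizable quotient of $\Pi_K$ with character group $X_K$, and let $D_\infty\subset D_K$ be the image of $\Pi_\infty$.

\begin{prop}\label{DK}
The group $X_K$ is divisible. There is an isomorphism
\[ D_K\cong D_K^\circ\times(\Zh\times\Z_p^d)\times\Zh^d, \]
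with $D_K^\circ$ a pro-torus, under which $D_\infty=D_K^\circ\times0\times(w\Zh\times\Zh^{d-1})$.
\end{prop}

\begin{proof}
Let $\cT$ be the group of continuous characters of $K^\times/\mu(K)\cong\Z\times\Z_p^d$. It is isomorphic to $k^\times\times(1+\mathfrak m_k)^d$, so it is divisible. The restriction of any $\sigma\in\Sigma_K$ to $\mu(K)$ generates the character group of $\mu(K)$. Therefore $J=\{\mathbf a\in\Z^{\Sigma_K}:x^{\mathbf a}\in\cT\}$ has cyclic quotient of order $w$, and $X_K=\cT/J$. In particular $X_K$ is divisible, and its torsion subgroup is a direct summand. A complement is torsion-free, and dual to the pro-torus $D_K^\circ$.

By divisibility, $J\to\cT$ extends to a homomorphism $s\colon\Q^{\Sigma_K}\to\cT$, and $s(\mathbf a)$ has weights $\mathbf a$. If $\delta\in\cT$ and $\delta^m=x^{\mathbf a}$, then $\delta\, s(-\mathbf a/m)$ has finite order. Thus
\[ (X_K)_\tors=\cT_\tors\oplus\Q^{\Sigma_K}/J. \]
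The classes with integral weights in this group form $\cT_\tors\oplus\Z^{\Sigma_K}/J$, and $D_\infty$ is their annihilator.

The dual of $\cT_\tors$ is $\Zh\times\Z_p^d$. Choose a basis $\mathbf a_1,\dots,\mathbf a_d$ of $\Z^{\Sigma_K}$ such that $w\mathbf a_1,\mathbf a_2,\dots,\mathbf a_d$ is a basis of $J$. The second basis identifies $\Q^{\Sigma_K}/J$ with $(\Q/\Z)^d$, and $\Z^{\Sigma_K}/J$ with $\frac1w\Z/\Z\times0$. The annihilator of the latter in $\Zh^d$ is $w\Zh\times\Zh^{d-1}$.
\end{proof}

\section{Lifting triangulations}\label{slift}

We factor $S$ as $H'\to G\hookrightarrow H$ and treat the two steps separately.

\subsection{Central quotients}
The first part of the next theorem is formal once triangulations are seen as sections of a flag bundle. The second part is the trianguline counterpart of Wintenberger's theorem.

\begin{thm}\label{isog}
Let $\pi\colon H'\to G$ be a surjection of reductive groups with central kernel $Z$. Let $B'$ and $T'$ be the preimages of $B$ and $T$.
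\begin{enumerate}
\item For an $H'$-pair $W'$, the triangulations of $W'$ and of $\pi(W')$ correspond bijectively, and parameters correspond by $\delta'\mapsto\pi\circ\delta'$. A strict triangulation of $\pi(W')$ comes from a strict triangulation of $W'$.
\item Suppose that $Z$ is finite, and let $\rho\colon G_K\to G(k)$ have a triangulation with parameter $\delta$. Taking parameters is a bijection from the lifts of $\rho$ to the lifts of $\delta$ to $T'(k)$. Lifts exist if and only if $\delta|_{\mu(K)}$ lifts to $T'(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $H'/B'=G/B$, the two pairs have the same flag bundles, and so the same equivariant sections. The associated $T$-pair is the image of the associated $T'$-pair. Two triangulations of $W'$ with equal parameters thus give two triangulations of $\pi(W')$ with equal parameters.

(ii) Each of the two sets is either empty or a torsor under $\Hom(G_K,Z)=\Hom(K^\times,Z)$, and the map is equivariant. So it suffices to produce a lift of $\rho$ from a lift $\delta'$ of $\delta$.

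Let $P_B$, $P_T$ and $P_{T'}$ be the equivariant torsors given by the triangulation, by $\delta$ and by $\delta'$, over either period ring. Since $B'=B\times_TT'$, the fibre product $P_B\times_{P_T}P_{T'}$ is an equivariant $B'$-torsor. The action is continuous because $B'$ is a closed subgroup of $B\times T'$. We obtain an $H'$-pair $W'$ such that $\pi(W')$ is the pair of $\rho$.

If $V$ is an irreducible representation of $H'$, then $V^{\otimes|Z|}$ factors through $G$. Hence $W'(V)^{\otimes|Z|}$ is pure of slope $0$, and so is $W'(V)$. Thus $W'$ comes from a representation, a conjugate of which lifts $\rho$.

Finally, $K^\times\cong\mu(K)\times K^\times/\mu(K)$, and a homomorphism from the second factor to $T(k)$ always lifts, because $\cT$ is divisible.
\end{proof}

\subsection{Closed embeddings}
Call a $G$-pair $W$ \emph{weakly triangulable} if $r(W)$ is triangulable for a faithful representation $r\colon G\to\GL_N$. This holds whenever $W$ becomes triangulable in a reductive group $H\supset G$.

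For such a pair, Lemma \ref{borel} shows that $f_W(\Pi_K)$ is trigonalizable. So it is a semidirect product $U\rtimes A$, with $U$ unipotent and $A$ diagonalizable, and $A$ is unique up to conjugation. The projection to $A$ defines
\[ \phi_W\colon D_K\to A\subset G. \]
If $(\delta_1,\dots,\delta_N)$ is a parameter of $r(W)$, then $r\circ\phi_W\cong\bigoplus_i[\delta_i]$.

Let $\mathbb S$ be the diagonalizable group scheme with character group $k/\Z$. The map $\wt_\sigma\colon X_K\to k/\Z$ is dual to a morphism $\mathbb S\to D_K$. Let $m_\sigma\colon\mathbb S\to G$ be its composite with $\phi_W$. One may think of $m_\sigma$ as the exponential of $2\pi i$ times the semisimple part of the Sen operator at $\sigma$.

\begin{thm}\label{crit}
Let $W$ be a weakly triangulable $G$-pair. Then $W$ is triangulable if and only if $\phi_W$ is toral. Moreover, the following are equivalent:
\begin{enumerate}
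\item $W$ is potentially triangulable;
\item $W$ is triangulable over a finite abelian extension of $K$;
\item $\phi_W(D_\infty)$ is toral;
\item the images of the $m_\sigma$, for $\sigma\in\Sigma_K$, lie in a common torus of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Lemmas \ref{borel} and \ref{basic}(iii).

Put $A_\infty=\phi_W(D_\infty)$. The group $f_W(\Pi_\infty)$ has finite index in $U\rtimes A$, so it contains the connected group $U$. It therefore equals $U\rtimes A_\infty$, and the quotient $A/A_\infty$ is abelian. By \eqref{pot}, the discussion preceding it, and Lemma \ref{basic}(iii), conditions (i), (ii) and (iii) are equivalent.

View $X^*(A)$ inside $X_K$, and let $\Lambda$ be its subgroup of classes with integral weights. The group $A_0$ generated by the images of the $m_\sigma$ is the annihilator of $\Lambda$, while $A_\infty$ is the annihilator of $\Lambda_\tors$. So $A_\infty/A_0$ is a torus, and $A_\infty=A_0A_\infty^\circ$. Lemma \ref{basic}(i) gives the equivalence of (iii) and (iv).
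\end{proof}

\begin{cor}\label{qreg}
Let $W'$ be an $H'$-pair and $S\colon H'\to\GL_N$ a representation with central kernel. Suppose that $S(W')$ is triangulable with parameter $(\delta_1,\dots,\delta_N)$, and let $\sigma\in\Sigma_K$.
\begin{enumerate}
\item If $\delta_i/\delta_j$ has integral weights whenever $\wt_\sigma(\delta_i/\delta_j)\in\Z$, then $W'$ is potentially triangulable.
\item If the $\wt_\sigma(\delta_i)$ are distinct modulo $\Z$, then $W'$ is triangulable.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{isog}(i) we may replace $W'$ by the associated pair $W$ for $G=S(H')$. By Lemma \ref{basic}(ii), the image of $m_\sigma$ lies in a maximal torus $T$ of $G$. This torus preserves the eigenspaces of $m_\sigma$ in $k^N$. A subgroup of $G$ acting by scalars on each of them centralizes $T$, and so lies in $T$. This applies to the images of all the $m_\tau$ in case (i), and to the image of $\phi_W$ in case (ii).
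\end{proof}

\section{Representations with prescribed obstruction}\label{sreal}

\subsection{Lattices and slopes}
We start from a homomorphism out of $\Pi_K$. We first choose lattices, and then correct the slopes.

\begin{lemma}\label{lattice}
Let $M$ be reductive, and let $f\colon\Pi_K\to M$ be a homomorphism such that $f(\Pi_K)^\circ$ is a torus. Then $f=f_W$ for some $M$-pair $W$.
\end{lemma}

\begin{proof}
For large $E$ we have $\bB_{\dR,E}=\prod_{\sigma\in\Sigma_K}\bB_\dR\otimes_{K,\sigma}E$, so we may choose lattices one $\sigma$ at a time. Let $\cL_\sigma$ be the limit over $E$ of the categories of $\bB_\dR\otimes_{K,\sigma}E$-representations of $G_K$. It is Tannakian over $k$. Identify $\overline K$ with $k$ by an extension of $\sigma$.

By Fontaine \cite[Th\'eor\`eme 3.19]{Fon}, a simple $\bB_\dR$-representation is determined by its Sen weights modulo $\Z$, which form one $G_K$-orbit in $\overline K/\Z$. Let $Y\ne0$ be an object of $\cL_\sigma$ defined over $E$. Let $Y_0\subset Y$ be a simple $\bB_\dR$-subrepresentation, and let $a$ be one of its weights. Choose a character $\delta$ with $\wt_\sigma(\delta)\equiv a$ modulo $\Z$, taking $\delta=1$ if $a\in\Z$. Enlarge $E$ so that it is Galois over $K$ and contains the values of $\delta$.

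Let $N$ be the $\sigma$-component of $W(\delta)_\dR$. As a $\bB_\dR$-representation, all its Jordan--H\"older factors are isomorphic to $Y_0$. So there is a non-zero equivariant $\bB_\dR$-linear map $N\to Y$, and hence a non-zero $E$-linear map $N\otimes_KE\to Y$. The source is a direct sum of objects of rank one, which are trivial if $a\in\Z$. We conclude that the simple objects of $\cL_\sigma$ have rank one, and that the weight embeds the group of their classes in $k/\Z$.

Put $\Gamma=f(\Pi_K)$. The functor $\Rep(\Gamma)\to\cC_K\to\cL_\sigma$ gives a homomorphism from the Tannakian group of $\cL_\sigma$ to $\Gamma$. Its image is trigonalizable, with character group contained in $k/\Z$. Since $\Gamma$ has no non-trivial unipotent element, this image is diagonalizable. By Lemma \ref{basic}(ii) it lies in a torus $T_\sigma$ of $M$.

Thus $\Rep(M)\to\cL_\sigma$ factors through $\Rep(T_\sigma)$. Take a basis of $X^*(T_\sigma)$ and a stable lattice in each of the corresponding objects of rank one. Their tensor products, duals and sums provide stable lattices for all $V\in\Rep(M)$, functorially and compatibly with tensor products.
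\end{proof}

\begin{prop}\label{realize}
Let $G$ be reductive, and let $f\colon\Pi_K\to G$ be such that $f(\Pi_K)^\circ$ is a torus. There is a representation $\rho\colon G_K\to G(k)$ such that $f_\rho$ is a twist of $f$.
\end{prop}

\begin{proof}
Let $M$ be a Levi subgroup minimal among those containing $\Gamma=f(\Pi_K)$. A linearly reductive subgroup of a parabolic subgroup lies in a Levi factor. So $\Gamma$ lies in no proper parabolic subgroup of $M$. Let $W$ be an $M$-pair given by Lemma \ref{lattice}.

For $V\in\Rep(M)$, the slope filtration of $W(V)$ gives a filtration of $W(V)_e$, that is, a $\Gamma$-stable filtration of $V$. These filtrations are functorial and compatible with tensor products. They are exact because $\Rep(M)$ is semisimple, and their indices have bounded denominators because $\Rep(M)$ has a tensor generator. Such a filtration is split by a rational cocharacter $\nu$ of $M$, and its stabilizer is the parabolic subgroup attached to $\nu$ \cite[IV.2]{Saa}. This subgroup contains $\Gamma$, so it is $M$. Hence $\nu$ is a rational cocharacter of $R=Z(M)^\circ$.

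So if $V$ is irreducible and $R$ acts on it by $\lambda$, then $W(V)$ is pure of slope $\langle\lambda,\nu\rangle$. Choose an unramified $\chi\colon K^\times\to R(k)$ such that $W(\lambda\circ\chi)$ has slope $-\langle\lambda,\nu\rangle$ for all $\lambda\in X^*(R)$. The image of $(W,\chi)$ under the product map $M\times R\to M$ is pure of slope $0$ in every representation. It comes from a representation $\rho$, and $f_\rho=f\cdot[\chi]$.
\end{proof}

\begin{prop}\label{cover}
Let $G$ be semisimple with universal cover $\pi\colon\wtl G\to G$, and let $f\colon\Pi_K\to G$ have finite image. There is a representation $\wtl\rho\colon G_K\to\wtl G(k)$ such that $\pi\circ f_{\wtl\rho}$ is a twist of a twist of $f$.
\end{prop}

\begin{proof}
Take $\rho$ as in Proposition \ref{realize}. Embed $Z=\ker\pi$ in a torus $R$, and put $G_1=(\wtl G\times R)/Z$. The obstruction to lifting $\rho$ to $\wtl G$ lies in $H^2(G_K,Z)$. It dies in $H^2(G_K,R(k)_\tors)$, since $H^2(G_K,\Q/\Z)=0$ by a theorem of Tate \cite[\S6]{Ser}. So $\rho$ lifts to a representation $\rho_1\colon G_K\to G_1(k)$.

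Since $X_K$ is divisible, the composite of $f_{\rho_1}$ with $G_1\to R/Z$ lifts to a homomorphism $g\colon\Pi_K\to R$. Then $f_{\rho_1}g^{-1}$ takes values in $\wtl G$ and lifts $f_\rho$. The neutral component of its image is a torus, so Proposition \ref{realize} applies to it and gives $\wtl\rho$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{general}
Let $S\colon H'\to H$ be a morphism of reductive groups with central kernel and image $G$. Consider the representations $\rho\colon G_K\to H'(k)$ such that $S\circ\rho$ is trianguline.
\begin{enumerate}
\item They are all trianguline if and only if every homomorphism $\Zh^{d+1}\times\Z_p^d\to G$ with open kernel that is toral in $H$ is toral in $G$.
\item They are all potentially trianguline if and only if, for every finite $d$-tuple $(g_1,\dots,g_d)$ of $G$ that is toral in $H$, the tuple $(g_1^w,g_2,\dots,g_d)$ is toral in $G$.
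\end{enumerate}
When a condition holds, the conclusion is true for all $H'$-pairs. When it fails, there is a counterexample that factors through the universal cover $\wtl G$ of $G^\der$.
\end{thm}

\begin{proof}
Let $W'$ be an $H'$-pair with $S(W')$ triangulable, and let $W$ be the associated $G$-pair. By Lemma \ref{borel}, $\phi_W$ is toral in $H$. In the coordinates of Proposition \ref{DK}, $\phi_W(D_K)$ is the product of the torus $\phi_W(D_K^\circ)$ and the image of a homomorphism as in (i). Likewise $\phi_W(D_\infty)$ is generated by this torus and by $g_1^w,g_2,\dots,g_d$, where the $g_i$ are the images of the basis of the last factor $\Zh^d$. Sufficiency follows from Lemma \ref{basic}(i) and Theorems \ref{crit} and \ref{isog}(i).

Suppose that one of the conditions fails. After a central twist, it fails for a homomorphism or tuple with values in $G^\der$. By Proposition \ref{DK} we obtain $f\colon\Pi_K\to G^\der$ with finite image, toral in $H$, such that $f(\Pi_K)$, respectively $f(\Pi_\infty)$, is not toral in $G$. Let $\wtl\rho$ be given by Proposition \ref{cover}. The map $\wtl G\to G$ factors through $H'$; let $\rho$ be the image of $\wtl\rho$ in $H'(k)$. By Lemmas \ref{basic}(i) and \ref{borel} and by \eqref{pot}, $S\circ\rho$ is trianguline, while $\rho$ is not trianguline, respectively not potentially trianguline.
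\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Every finite abelian subgroup of $\GL_N$ is toral. So (i) and (ii) follow from Theorem \ref{general} and Proposition \ref{tuples}. Sufficiency in (iii) follows from (i), applied over finite extensions of $K$.

Suppose that $e(G)n(G)>1$, and take $A\cong(\Z/m)^r$ and $h$ from Lemma \ref{symmetric}. Let $L/K$ be the unramified extension whose degree is the order of $h$, and let $\Phi$ be its Frobenius. Define $u\colon\Pi_K\to\Gal(L/K)\to\langle h\rangle$ by $\Phi\mapsto h$, and let $\Pi_K$ act on $A$ through $u$.

Choose $\tau\in\Sigma_L$, and $b\in\Z$ such that $\Phi$ acts on $\mu(L)$ as the $b$-th power. The algebraic character $x\mapsto\tau(\Phi x)\tau(x)^{-b}$ of $L^\times$ is trivial on $\mu(L)$, so it has an $m$-th root $\eta$. Its class is a character $[\eta]\colon\Pi_L\to\mu_m$. Let $j\colon\mu_m\to A$ be an isomorphism onto the first factor. Let $c$ be a cocycle representing the corestriction of $j\circ[\eta]$ to $H^1(\pi_0(\Pi_K),A)$. Then $f=cu$ is a homomorphism $\Pi_K\to G^\der$ with finite image. Writing $A$ additively, we have
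\[ f|_{\Pi_L}=c|_{\Pi_L}=\sum_{i\bmod[L:K]}h^i\circ j\circ[\eta\circ\Phi^{-i}]. \]

We claim that $f(\Pi_\infty)=A$. Let $\lambda$ be a character of $A$ trivial on $f(\Pi_\infty)$, and let $\lambda_i\in\Z/m$ be the character $\lambda\circ h^i\circ j$ of $\mu_m$. The class $\lambda\circ f|_{\Pi_L}\in X_L$ is trivial on $\Pi_\infty$, so its weights are integral. Its weight at $\tau\Phi^{-i}$ is $(\lambda_{i+1}-b\lambda_i)/m$ modulo $\Z$. Hence $\lambda$ kills $h^i(h-b)j(\mu_m)$ for all $i$. For each prime $\ell\mid m$, the element $h$ acts irreducibly on $A/\ell A$, which has dimension at least $2$. So $(h-b)j(\mu_m)$ has non-zero image in $A/\ell A$, and its translates generate $A/\ell A$. They therefore generate $A$, and $\lambda$ is trivial. This proves the claim.

Thus $f(\Pi_L)=f(\Pi_\infty)=A$ is toral in $\GL_N$ but not in $G$. As in the previous proof, Proposition \ref{cover} gives a representation $\rho$ that is not potentially trianguline, although $S\circ\rho$ is trianguline over $L$.
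\end{proof}

\begin{cor}\label{schur}
Consider either of the following statements about representations of $G_K$ of fixed dimensions.
\begin{itemize}
\item If $\dim V=a$, $\dim V'=b$ and $V\otimes V'$ is trianguline, then $V$ and $V'$ are potentially trianguline.
\item If $\dim V=a$ and $\mathbf S^{u}V$ is trianguline, then $V$ is potentially trianguline. Here $\mathbf S^u$ is the Schur functor of a fixed partition $u$ of $b\ge1$ with fewer than $a$ parts.
\end{itemize}
Put $m=\gcd(a,b)$. The statement is true if and only if $m=1$, or $K=\Q_p$, or $K$ is quadratic over $\Q_p$ and contains the $m$-th roots of unity. The word ``potentially'' can be omitted if and only if $m=1$.
\end{cor}

\begin{proof}
The group $G^\der$ is $(\SL_a\times\SL_b)/\mu_m$, respectively $\SL_a/\mu_m$. So $e(G)=m$ and $n(G)=1$.
\end{proof}

\begin{ex}\label{exlocal}
Let $d\ge3$, and let $\sigma_1,\sigma_2,\sigma_3$ be distinct embeddings of $K$. The characters $\sigma_1/\sigma_3$ and $\sigma_2/\sigma_3$ are trivial on $-1$, so they have square roots $\eta_1$ and $\eta_2$. The classes $[\eta_1],[\eta_2],[\eta_1\eta_2]$ have order two, and each has a non-integral weight. They define a homomorphism from $\Pi_K$ onto the diagonal Klein four-group of $\SO_3$, which remains surjective on $\Pi_\infty$. This group has finite centralizer, so it is not toral and there are no non-trivial twists. Proposition \ref{cover} gives a two-dimensional representation $V$ of determinant one with
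\[ \bB_e\otimes\Sym^2V\cong W(\eta_1)_e\oplus W(\eta_2)_e\oplus W(\eta_1\eta_2)_e. \]
Then $\Sym^2V$ is trianguline and $V$ is not potentially trianguline.

The Sen weights of $\Sym^2V$ at $\sigma_1$ are $a,0,-a$ with $a\in\frac12+\Z$. They are distinct, so $\Sym^2V$ is quasi-regular in the sense of \cite{Conti}, and $V$ is a counterexample to \cite[Theorem D]{Conti}. The point is that $a$ and $-a$ agree modulo $\Z$, and a $\bB_\dR$-representation cannot tell them apart.

Similarly, take for $A$ the Klein four-group and for $h$ an element of order three in the proof of Theorem \ref{D}(iii). We get a two-dimensional representation of $G_{\Q_p}$ that is not potentially trianguline, but whose symmetric square is trianguline over the unramified cubic extension.
\end{ex}

\section{Global lifting}\label{sglobal}

In Theorem \ref{B}(i), being outside the special case of the Grunwald--Wang theorem means that $F^\times/F^{\times q}\to\prod_vF_v^\times/F_v^{\times q}$ is injective for every $q$ dividing the exponent of $Z$. This holds if $F=\Q$, or if $8$ does not divide that exponent \cite[Chapter IX]{NSW}.

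\begin{proof}[Proof of Theorem \ref{B}]
Let $\rho'$ be a lift. Its image has an open normal subgroup $U$ with $U\cap Z=1$. The inertia group at almost every place maps into $U$, and also into $Z$. So $\rho'$ is almost everywhere unramified.

If $S$ is surjective, the triangulinity assertions in (i) follow from Theorem \ref{isog}(i). For the other case of (i), and for (ii), compose with a faithful representation of $H$. Then apply Theorem \ref{D} at each $p$-adic place, to the resulting representations of $G$ and of $H'$.

We turn to the existence of lifts in (i). The obstruction lies in $H^2(G_F,Z)$. By Poitou--Tate duality, the kernel of $H^2(G_F,\Z/q)\to\prod_vH^2(G_{F_v},\Z/q)$ is dual to the kernel of $F^\times/F^{\times q}\to\prod_vF_v^\times/F_v^{\times q}$. Under our hypothesis, $\rho$ therefore lifts if and only if it lifts at every place. At a $p$-adic place this is decided by Theorem \ref{isog}(ii).

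For (iii), Theorem \ref{general} and Proposition \ref{tuples} give a representation $\rho_0\colon G_K\to\wtl G(k)$ that is trianguline in $\GL_N$ but not potentially trianguline in $G$. Apply Proposition \ref{glob} below to $\rho_0$, and let $\rho$ be the image in $G(k)$ of the resulting global representation. It lifts to $H'$. It is trianguline in $\GL_N$ at every $p$-adic place, since a representation with values in a Borel subgroup is trianguline. At a place where it comes from $\rho_0$, no lift is potentially trianguline, by Theorem \ref{isog}(i).
\end{proof}

The next example shows that, when $S$ is not surjective, liftability of the parameter does not guarantee a trianguline lift.

\begin{ex}\label{exglobal}
Let $F=\Q$ and let $S$ be the block embedding of $H'=\SO_3\times\mathbb G_m^3$ in $\GL_6$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the quadratic characters of a biquadratic field with a single place above $p$. Let $\chi$ be the cyclotomic character, and let $\psi$ be a character of order three that is trivial on $G_{\Q_p}$. Put
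\[ \rho=(\epsilon_1\oplus\epsilon_2\oplus\epsilon_3;\ \chi,\psi,\chi^{-1}). \]
At $p$ the six characters have distinct classes in $X_{\Q_p}$. So each ordering of them is the parameter of a strict triangulation in $\GL_6$. The ordering $(\chi,1,\chi^{-1},\epsilon_1,\epsilon_2,\epsilon_3)$ comes from a maximal torus of $H'$, and quasi-regularity is automatic over $\Q_p$. The hypotheses of \cite[Theorem B]{Conti} are thus satisfied.

However, $\epsilon_1\oplus\epsilon_2\oplus\epsilon_3$ is the only self-dual summand of $\rho$ of dimension three and determinant one. So it is the first component of every $H'$-valued representation conjugate to $\rho$ in $\GL_6$. At $p$ its homomorphism $\phi$ has the Klein four-group as image. By Theorem \ref{crit}, none of these representations is trianguline at $p$. In particular weak triangulability does not imply triangulability, contrary to \cite[Theorem E]{Conti}.
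\end{ex}

\section{Appendix: a globalization lemma}

The following is a routine application of Ramakrishna's method \cite{Ram}, as extended to reductive groups by Patrikis \cite{Pat}. We include the proof because our local conditions at $p$ are not the usual ones.

\begin{prop}\label{glob}
Let $G$ be semisimple and simply connected. Suppose that $p\ge5$ and $p\nmid|Z(G)|$, and let $\rho_0\colon G_K\to G(k)$ be a representation. There are a number field $F$ and an almost everywhere unramified $\rho\colon G_F\to G(k)$ such that each $v\mid p$ is of one of the following kinds, and the first kind occurs:
\begin{enumerate}[label=(\arabic*)]
\item $F_v\cong K$ and $\rho|_{G_{F_v}}$ is conjugate to $\rho_0$;
\item $F_v=\Q_p$ and $\rho(G_{F_v})$ lies in a Borel subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
Use the split integral models of $G\supset B\supset T$. After conjugation, $\rho_0$ has values in $G(\cO)$, where $\cO$ is the ring of integers of a $p$-adic field \cite[Theorem 4.8]{BHKT}. Let $\varpi$ be a uniformizer and $\F$ the residue field, which we take large. Then $G(\F)$ is perfect and, by the hypothesis on $p$, it acts irreducibly on the Lie algebra over $\F$ of each simple factor.

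Choose a root $\alpha$ in each simple factor. Choose $t\in T(\F)$ with $\alpha(t)=2$ for these roots and $\beta(t)\notin\{1,2\}$ for all other roots $\beta$. This is possible for large $\F$, because $p\ge5$.

\emph{The residual representation.} Let $N$ be a large integer with $N+d$ even. By weak approximation there is a totally complex field $F_0$ with $F_0\otimes\Q_p\cong K\times\Q_p^N$. Any finite group is a Galois group with prescribed behaviour at finitely many places, after a finite extension in which those places split completely. This follows from a theorem of Moret-Bailly; see \cite[Proposition 3.2]{Cal}.

We obtain an extension $F/F_0$, of some degree $a$, and a surjection $\bar\rho\colon G_F\to G(\F)$ with the following properties. At $a$ places with completion $K$, it is conjugate to the reduction of $\rho_0$. At the other $aN$ places above $p$, the completion is $\Q_p$ and $\bar\rho$ is unramified with Frobenius conjugate to $t$. We may also assume that $\bar\rho$ is unramified outside $p$. For this, make a further extension that is split above $p$, linearly disjoint from the field cut out by $\bar\rho$, and has large completions at the other ramified places.

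We lift each simple factor separately, so assume that $G$ is simple. Let $\fg\supset\fb\supset\ft$ be the Lie algebras over $\F$, and put $h^0_v=\dim H^0(G_{F_v},\fg)$.

\emph{Local conditions.} At the places listed below we define sets $\cD_v(j)$ of lifts modulo $\varpi^j$, and a subspace $L_v\subset H^1(G_{F_v},\fg)$. We describe them after conjugating $\bar\rho|_{G_{F_v}}$ into the stated form, and close them under conjugation by elements trivial modulo $\varpi$. In each case $\cD_v(j+1)\to\cD_v(j)$ is surjective, and its fibres are stable under the cocycles with class in $L_v$.
\begin{itemize}
\item At places of the first kind, take the reduction of $\rho_0$, and $L_v=0$.
\item At places of the second kind, take the $B$-valued lifts, and $L_v=H^1(G_{\Q_p},\fb)$. The module $\fb$ is an unramified direct summand of $\fg$, so $H^2(G_{\Q_p},\fb)=0$. The Euler characteristic formula gives $\dim L_v-h^0_v=\dim B$.
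\item An \emph{auxiliary} place is a place $v\nmid p$ of norm $q_v\equiv2\pmod p$, with $\bar\rho(\Fr_v)=t$ for an arithmetic Frobenius $\Fr_v$. Take the tame lifts that send inertia into the root group $U_\alpha$ and send $\Fr_v$ to some $t'\in T$ with $\alpha(t')=q_v$. Here $H^1(G_{F_v},\fg)=\ft\oplus H^1(G_{F_v},\fg_\alpha)$, where $\ft$ is the unramified part and the second summand is a line. Put $L_v=\ker(d\alpha)\oplus H^1(G_{F_v},\fg_\alpha)$, so that $\dim L_v=h^0_v$.
\end{itemize}
Let $\Sigma$ consist of the places above $p$ and $\infty$ and finitely many auxiliary places. Let $\Sel\subset H^1(G_{F,\Sigma},\fg)$ and $\Sel^*\subset H^1(G_{F,\Sigma},\fg^*(1))$ be the Selmer and dual Selmer groups. The Greenberg--Wiles formula \cite[Chapter VIII]{NSW} gives
\[
\dim\Sel-\dim\Sel^*\ \ge\ aN\dim B-a\dim G-\frac{a(N+d)}2\dim G\ \ge\ \frac a2\bigl(N-(d+2)\dim G\bigr).
\]
Since $G(\F)$ is perfect and $F$ embeds in $\Q_p$, the field $F_1=F(\bar\rho,\zeta_p)$ has Galois group $G(\F)\times\F_p^\times$ over $F$. We choose $N$ at the outset so that the bound above exceeds $\dim H^1(G(\F)\times\F_p^\times,\fg)$, for each simple factor. Then $\Sel$ always contains a class $\xi$ that is non-zero on $G_{F_1}$.

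\emph{Killing the dual Selmer group.} Let $0\ne\psi\in\Sel^*$. It is non-zero on $G_{F_1}$, because the central subgroup $\F_p^\times$ acts on $\fg^*(1)$ by a non-trivial character. As $\F_p^\times$ acts trivially on $\fg$, the image of $(\xi,\psi)\colon G_{F_1}\to\fg\oplus\fg^*(1)$ is the sum of its two projections. By irreducibility, neither projection lies in an $\F$-hyperplane.

Hence there is $g\in G_F$ above $(t,2)$ such that the $\ft$-component of $\xi(g)$ is not killed by $d\alpha$, and $\psi(g)$ is non-zero on $\fg_\alpha$. By Chebotarev's theorem there is a new auxiliary place $v$ with $\xi_v\notin L_v$ and $\psi_v\notin L_v^\perp$.

At $v$, first replace the unramified condition $\ft$ by $\ker(d\alpha)$. The dimension of $\Sel$ drops by one, so $\Sel^*$ is unchanged by the Greenberg--Wiles formula. Then enlarge the condition to $L_v$. The new dual Selmer group is a subspace of $\Sel^*$ that does not contain $\psi$. After finitely many such steps, $\Sel^*=0$.

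\emph{Lifting.} By Poitou--Tate duality, $H^2(G_{F,\Sigma},\fg)$ now injects into $\bigoplus_{v\in\Sigma}H^2(G_{F_v},\fg)$, and $H^1(G_{F,\Sigma},\fg)$ surjects onto $\bigoplus_{v\in\Sigma}H^1(G_{F_v},\fg)/L_v$. By the first property, a lift modulo $\varpi^j$ satisfying the local conditions lifts modulo $\varpi^{j+1}$. By the second, the new lift can be corrected to satisfy them again. The limit is a representation $\rho\colon G_{F,\Sigma}\to G(\cO)$. It has properties (1) and (2) by compactness of $G(\cO)$.
\end{proof}

\end{document}
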